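# Non-congruent numbers with a given number of prime factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E/\mathbb Q$ be any elliptic curve and $P$ any set of primes of positive lower density. We show that among the twists of $E$ by products of exactly $t$ primes from $P$, those of $2^\infty$-Selmer corank $\ge2$ have upper density $O(2^{-(1-\varepsilon)t})$. The same holds for abelian varieties with endomorphism ring $\mathbb Z$. In particular, the density of non-congruent numbers among products of $t$ primes $\equiv1\bmod 8$ tends to 1 exponentially fast in $t$.

## 1. Introduction

A positive integer $n$ is non-congruent exactly when $E_n:y^2=x(x^2-n^2)$ has rank 0. Families of such numbers are traditionally found by fixing the number of prime factors of $n$, restricting these primes, and performing one or two descents. In this way Lemmermeyer [9] showed that the products $pl$ with $p\equiv l\equiv i\bmod 8$ contain non-congruent numbers with density $d_i\ge\frac12$, and he noted that computations point to $d_i=1$. For later criteria of this kind see Wang [20] and Xu [21]. The first descent for many prime factors was analysed by Heath-Brown [5], Swinnerton-Dyer [19] and Kane [6].

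Smith [16, 17, 18] was the first to control all higher descents. He proved that almost all quadratic twists of an elliptic curve over $\mathbb Q$ have $2^\infty$-Selmer corank at most 1. This says nothing about families of density zero, such as integers with $t$ prime factors or with all prime factors in a given set.

Here we impose both restrictions, for an arbitrary curve and an arbitrary set of primes of positive density. The exceptional proportion is $O(2^{-(1-\varepsilon)t})$ (Theorem 10). The usual heuristics predict that $t$ descents leave a proportion of about $2^{-t}$ undecided, so the exponent is the natural one. Thus $d_i=1$ holds in the limit $t\to\infty$. We do not settle the original case $t=2$, for which our bound gives nothing.

**Notation.** Put $G=\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, with decomposition groups $G_v$. We fix a generator of $\mathbb Z_2(1)$ and write $\mu=\mu_{2^\infty}$ additively. For odd $p$, let $\sigma_p,\tau_p\in G_p$ be a Frobenius element and a generator of tame inertia, normalized by that generator. Let $\chi_p$ be the quadratic character of conductor $p$.

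Throughout, $A/\mathbb Q$ is an abelian variety of dimension $g$ with $\mathrm{End}_{\mathbb Q}A=\mathbb Z$. Every elliptic curve over $\mathbb Q$ qualifies. Let $T$ be its 2-adic Tate module, $\rho$ the action of $G$ on $T$, and $\langle\,,\rangle$ the Weil pairing of a polarization. By Faltings' theorem, $\mathbb Z_2[\rho(G)]$ has finite index in $\mathrm{End}\,T$. So there is a constant $c_0$ such that, for all linear forms $\varphi,\varphi'$ on $T$, some $\vartheta\in\mathbb Z_2[\rho(G)]$ satisfies
$$\langle y,\vartheta y'\rangle=2^{c_0}\varphi(y)\varphi'(y')\qquad(y,y'\in T).\tag{1}$$

The idea of summing Cassels–Tate pairings over a cube of twists, and reading off the sum from a Frobenius element, is Smith's. His argument needs a nondegeneracy condition modulo 2 ("controllable" tensors in [18]), which can fail when the primes split in fields cut out by Selmer classes. Then spin symbols in the sense of [3] appear at the same order as the Frobenius term. Compare the quartic spins in the work of Koymans, Pagano and Shusterman [7].

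We remove this condition by a reciprocity law modulo 4 (Proposition 9). We also avoid determining the distribution of 2-Selmer groups. In the spirit of smoothed analysis [15], it is enough to know that the pairing is random up to a bounded power of 2. Group rings of cubes are also used in [1, 13]. The presentations in §2.1 follow the pattern of Koch and Morishita [12], and the auxiliary primes follow that of Ramakrishna [14].

## 2. Preliminaries

For Poitou–Tate duality and the cohomology of restricted ramification we refer to [10].

**2.1. Generators and relations.** Let $F_0=\mathbb Q(A[2])$ and $\Delta=\mathrm{Gal}(F_0/\mathbb Q)$. Choose a finite set $\Sigma_0$ containing $2$, $\infty$ and the bad primes, so large that the following holds. For each simple $\mathbb F_2[\Delta]$-module $M$, a class in $H^1(G,M)$ that is unramified outside $\Sigma_0$ and trivial on $\Sigma_0$ is trivial at every place. This is possible because these classes form a finite group, which shrinks when we add a place where one of them is nontrivial.

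Applying Poitou–Tate duality to the dual of $M$, we see that for $p\notin\Sigma_0$ every element of $M^{\sigma_p}$ is the value at $\tau_p$ of a cocycle unramified outside $\Sigma_0\cup\{p\}$.

For finite $\Sigma\supset\Sigma_0$, let $\mathcal G$ be the Galois group over $\mathbb Q$ of the maximal pro-2 extension of $F_0$ unramified outside $\Sigma$. Define $\mathcal G_0$ likewise with $\Sigma_0$. Lift generators of $\mathcal G_0$ to $g_1,\dots,g_d\in\mathcal G$ with $\chi_p(g_i)=1$ for all $p\in\Sigma\setminus\Sigma_0$.

Let $\mathcal F$ be the largest quotient of the free profinite group on the letters $g_i$ and $\tau_p$ ($p\in\Sigma\setminus\Sigma_0$) in which the kernel of the map to $\Delta$ is pro-2. The map $\mathcal F\to\mathcal G$ is onto, as one sees on the Frattini quotient of $\ker(\mathcal G\to\Delta)$. Lift each $\sigma_p$ to a word $w_p\in\mathcal F$.

**Lemma 1.** *The kernel $N$ of $\mathcal F\to\mathcal G$ is normally generated by the tame relators $w_p\tau_pw_p^{-1}\tau_p^{-p}$ and further words $r_i$, whose number depends only on $A$.*

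*Proof.* Let $\mathcal F_0$ be the quotient of $\mathcal F$ by all $\tau_p$. The groups $H^2(\mathcal G_0,M)$ are finite, so $\ker(\mathcal F_0\to\mathcal G_0)$ has finitely many normal generators. Lift them to $r_i\in N$. It suffices to show that an equivariant surjection $\phi:N\to M$ onto a simple module cannot kill all the listed words.

Suppose it does. The extension $\mathcal F/\ker\phi$ of $\mathcal G$ by $M$ is locally trivial at each $p\in\Sigma\setminus\Sigma_0$. By the localization sequence it is therefore pulled back from an extension $\mathcal E$ of $\mathcal G_0$. We obtain $f:\mathcal F\to\mathcal E$ with $f|_N=\phi$ and $f(\tau_p)\in M^{\sigma_p}$. Multiplying $f$ by a cocycle of $\mathcal G$, we may assume that all $f(\tau_p)$ are trivial. Since $f$ kills the $r_i$, it now factors through $\mathcal G_0$. Hence $\phi=0$, a contradiction. □

**2.2. Auxiliary primes.** Let $M$ be a finitely generated $\mathbb Z_2$-module with a continuous $G$-action, unramified outside a finite set $\Sigma\ni2,\infty$. Let $\Gamma$ be the image of $G$ in $\mathrm{Aut}\,M\times\mathrm{Aut}\,\mu$. Write $N^*=\mathrm{Hom}(N,\mu)$.

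**Lemma 2.** *Let $2^kM\subset N\subset N'\subset M$ be submodules such that $H^1(\Gamma,N'^*)\to H^1(\Gamma,N^*)$ is zero. Let $\bar c:G\to M/N$ be a cocycle unramified outside $\Sigma$, with local lifts $c_v\in Z^1(G_v,M)$ for $v\in\Sigma$. Let $F$ be a number field fixed by $\ker(G\to\Gamma)$.*

*Then there is a cocycle $c:G\to M/2^k$ with $c\equiv\bar c\bmod N'$, which outside $\Sigma$ ramifies only at finitely many primes that split completely in $F$. For $v\in\Sigma$, it differs from $c_v$ by the coboundary of an element of $N'$.*

*Proof.* Lift $\bar c$ to a cochain $\hat c$. The tuple $(d\hat c,(\hat c-c_v)_v)$ defines a class in compactly supported $H^2$ with coefficients in $N$. By duality this is a linear form on $H^1(G_\Sigma,N^*)$.

Put $N''=N'/2^kM$. Enlarge $F$ so that it is Galois and splits $N''^*$. By Chebotarev's theorem there are finitely many primes $\ell$, split in $F$, such that every class in $H^1(G_\Sigma,N''^*)$ trivial at all of them comes from $\Gamma$. Such a class dies in $H^1(G_\Sigma,N^*)$, so our linear form kills it. By duality, the obstruction with coefficients in $N''$ vanishes for a suitable choice of local lifts at the primes $\ell$. □

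**2.3. Two analytic tools.** Let $f$ be a function on a product of $m$ finite sets. Let $f_i$ be bounded by 1 and independent of the $i$-th variable. Repeated use of the Cauchy–Schwarz inequality gives the familiar bound (cf. [4])
$$\Big|\mathbb E\,f\prod_if_i\Big|^{2^m}\le\mathbb E_{z^0,z^1}\prod_{\omega\in\{0,1\}^m}\mathcal C^{|\omega|}f(z_1^{\omega_1},\dots,z_m^{\omega_m}),\tag{2}$$
where $\mathbb E$ is the mean and $\mathcal C$ is complex conjugation.

We also use the following form of the averaged Chebotarev theorem of Lemke Oliver and Smith [8].

**Proposition 3.** *Given $n$ and $\delta>0$, there is a $\kappa>0$ with the following property. Among the nontrivial Galois fields $F/\mathbb Q$ of degree $\le n$, apart from $O(Z^\delta)$ exceptions with $|\mathrm{disc}\,F|\le Z$, we have*
$$\sum_{q\le X}\chi(\sigma_q)\ll\frac X{\log X}\exp\big(-\sqrt{\log X}/\kappa\big)$$
*for all faithful irreducible characters $\chi$ of $\mathrm{Gal}(F/\mathbb Q)$ and all $X\ge(\log|\mathrm{disc}\,F|)^\kappa$. Here $q$ runs over primes.*

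## 3. The higher descents

Fix $t$ and bounds $X_1,\dots,X_t\ge16$. The symbol $o(\cdot)$ refers to the limit
$$\min_i\log X_i\big/\log\log\max_iX_i\to\infty,$$
and "bounded" means bounded in terms of $A$ and $t$.

Let $\Omega$ be the set of tuples $x=(p_1,\dots,p_t)$ of distinct primes $p_i\le X_i$ outside $\Sigma_0$. Let $\Sigma$ consist of $\Sigma_0$ and all these primes. Write $A^x$ and $T^x$ for the twists by $\chi_x=\prod\chi_{p_i}$.

For each $v\in\Sigma_0$, represent a finite set of topological generators of $G_v$ by words in $\mathcal F$. These words, the $r_i$, and $w_{p_1},\dots,w_{p_t}$ are the *words of $x$*.

Let $\mathcal P$ be the module of *parameters* $a=(v_1,\dots,v_d;o_1,\dots,o_t)\in T^{d+t}$ with $o_1=0$. Given $x$ and $a$, let $\mathcal F$ act on $T$ by the affine maps
$$g_i:y\mapsto\rho(g_i)y+v_i,\qquad\tau_{p_i}:y\mapsto2o_i-y,\tag{3}$$
with the other $\tau_p$ acting trivially. The linear part is $\rho\chi_x$. The translation part is a cocycle $a_x:\mathcal F\to T^x$.

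For $v\in\Sigma_0$, let $Z_v$ be the module of cocycles $G_v\to T^x$ whose class lies in the Kummer subspace $H^1_f(G_v,T^x\otimes\mathbb Q)$. This is a condition only for $v=2$. Let $S_j(x)\subset\mathcal P/2^j$ consist of the $a$ satisfying, modulo $2^j$:

- $a_x(r_i)=0$ for all $i$;
- $w_{p_i}$ fixes $o_i$ for all $i$;
- for $v\in\Sigma_0$, $a_x$ agrees on the generators of $G_v$ with an element of $Z_v$.

By Lemma 1, $a_x\bmod2^j$ is then a cocycle of $\mathcal G$.

We say that $x$ *survives level $j$* if $S_j(x)$ contains two elements that are independent modulo 2. For $h\ge2$, the *type of level $h$* of $x$ is the list of affine maps modulo $2^h$ by which its words act, for all $a$.

**Lemma 4.**

1. *$S_j(x)$ is the kernel modulo $2^j$ of a linear map from $\mathcal P$ to a free $\mathbb Z_2$-module, and this map does not depend on $j$.*
2. *If $A^x$ has $2^\infty$-Selmer corank $\ge2$, then $x$ survives every level.*
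3. *The type of level $h$ determines $S_j(x)$ for $j\le h$. It is itself determined by boundedly many functions with boundedly many values, each depending on at most $h$ coordinates of $x$.*

*Proof.* 1. Evaluation on generators embeds $Z_v$ as a saturated submodule of a power of $T$.

2. The corank is $\dim H^1_f(G,T^x\otimes\mathbb Q)$. Each class in this space has a unique cocycle vanishing at $\tau_{p_1}$. It factors through $\mathcal G$, so it has a parameter in $\mathcal P\otimes\mathbb Q$. Since $\sigma_{p_i}$ normalizes inertia, it fixes the unique fixed point $o_i$ of $\tau_{p_i}$. The integral parameters obtained in this way form a saturated submodule of $\mathcal P$, and they satisfy all three conditions exactly.

3. The linear parts modulo 4 determine $\chi_x$ on each $G_v$ with $v\in\Sigma_0$, hence $Z_v$. The affine matrix of $\tau_{p_i}$ is $\equiv1\bmod2$. So if we multiply out a word, every term that is nonzero modulo $2^h$ involves fewer than $h$ of the $\tau_{p_i}$. The choice of the word $w_{p_i}$ involves one more coordinate. □

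Fix $k$ much larger than $t$. For $6\le j\le t$, put $r=j-3$. A prime $\ell\notin\Sigma_0$ is *auxiliary* for $x$ if $G_\ell$ acts trivially on $T^x/2^k$ and $\mu_{2^k}$. At such a prime, up to a fixed sign,
$$\mathrm{inv}_\ell(f\cup f')=\langle f(\sigma_\ell),f'(\tau_\ell)\rangle-\langle f(\tau_\ell),f'(\sigma_\ell)\rangle.\tag{4}$$

A *lift* of $a\in S_j(x)$ is a cocycle $\hat a:G\to T^x/2^k$ with the following properties. It is congruent to $a_x$ modulo $2^r$. It is a coboundary at each $p_i$ and comes from $Z_v$ at each $v\in\Sigma_0$. Elsewhere it ramifies only at auxiliary primes.

Lifts exist by Lemma 2 with $N=2^jT$ and $N'=2^{j-1}T$. Indeed, $\tau_{p_1}$ is central in $\Gamma$ and acts by $-1$, so $H^1(\Gamma,N^*)$ is killed by 2.

The following is a version of the Cassels–Tate pairing (cf. [2]).

**Lemma 5.** *The sum over auxiliary primes*
$$[a,b]_x=\sum_\ell\langle\hat a(\sigma_\ell),\hat b(\tau_\ell)\rangle\bmod2^{2r}$$
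*is a well-defined antisymmetric bilinear form on $S_j(x)$. Its kernel contains the image of $S_{2j}(x)$.*

*Proof.* The Kummer subspaces are isotropic. So $\hat a\cup\hat b$ is trivial at all finite places except the auxiliary ones, and its invariant at $\infty$ is killed by 2. Reciprocity and (4) give
$$\sum_\ell\langle\hat a(\sigma_\ell),\hat b(\tau_\ell)\rangle\equiv\sum_\ell\langle\hat a(\tau_\ell),\hat b(\sigma_\ell)\rangle\bmod2^{k-1}.\tag{5}$$
This is antisymmetry. Since $\hat b(\tau_\ell)\equiv0\bmod2^r$, the sum does not depend on the lift of $a$. By (5) it does not depend on that of $b$. Finally, an element of $S_{2j}(x)$ has a lift with $\hat b(\tau_\ell)\equiv0\bmod2^{2j-1}$. □

## 4. Cubes of twists

This section is devoted to the following statement. Its proof includes a suitable choice of the decomposition groups $G_p$.

**Proposition 6.** *Let $D\ge1$, $10gD\le j\le h$ and $2j\le t-(4gD+1)^2$. Put $r=j-3$ and $u=h+c_0+4$. Let $P_1,\dots,P_t$ be any sets of primes, and let $Y$ be the set of $x\in\Omega\cap\prod P_i$ of a given type of level $h$.*

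*Let $a_1,b_1,\dots,a_D,b_D$ lie in the common module $S_j$. Assume that*
$$2^u\sum_iR(a_i,b_i)\not\equiv0\bmod2^{2r}$$
*for some alternating form $R$ on $\mathcal P$. Then $\Phi(x)=\sum_i[a_i,b_i]_x$ satisfies*
$$\sum_{x\in Y}\exp\big(2\pi i\,\Phi(x)/2^{2r}\big)=o(|\Omega|),$$
*uniformly in the sets $P_i$.*

**4.1. The lattice.** Lift the $a_i,b_i$ to $\mathcal P$. Together they form one parameter $(v_i;o_i)$ with values in $U=T^{2D}$, which has rank $\varrho=4gD$. On $U$ we have the symmetric equivariant form
$$B\big((y_i,z_i),(y_i',z_i')\big)=\sum_i\langle y_i,z_i'\rangle+\langle y_i',z_i\rangle.$$
By (5), a lift $\hat c$ of this parameter satisfies
$$\sum_\ell B(\hat c(\sigma_\ell),\hat c(\tau_\ell))\equiv2\Phi(x)\bmod2^{2r+1}.\tag{6}$$

Let $H$ be the group of affine maps of $U$ generated by (3). For a nonempty set $I$ of indices, call the elements of $\bigcup_{i\in I}Ho_i$ the *centres of $I$*. Let $L(I)$ be the $\mathbb Z_2$-span of their differences and of $2^{j-5}U$. It is stable under $\rho(G)$. Reflecting $o_i$ in $o_{i'}$ moves it by $2(o_{i'}-o_i)$. Therefore
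$$2L(\{1,\dots,t\})\subset L(I)\subset L(\{1,\dots,t\}).\tag{7}$$

By (7), every $I$ has a nonempty subset $J$ with $|J|\le\varrho+1$ and $L(J)=L(I)$. Start with $I=\{1,\dots,t\}$, and replace $I$ by $I\setminus J$ as long as this makes $L(I)$ smaller. After at most $\varrho$ steps we have $|I|\ge t-\varrho(\varrho+1)$ and disjoint subsets $J,J'\subset I$, of size at most $\varrho+1$, with
$$L(J)=L(J')=L(I)=:L.$$

Write $B(L,L)=2^\nu\mathbb Z_2$, and put
$$b=2^{-\nu}B,\qquad m=2r-2-\nu.$$
By (7), twice any coordinate of our parameter lies in $L$. Applying (1) to pairs of coordinates gives $2^{c_0+2}\sum R(a_i,b_i)\in B(L,L)$. Hence $\nu\le2r-h-3\le j-9$, and so
$$h<m<|I|.$$
Since $\nu<j-5$, there are differences $y$ of centres of $J$ and $y'$ of centres of $J'$ with $b(y,y')$ odd.

Choose $m+1$ indices in $I$ and rename them $0,1,\dots,m$, so that $J\cup J'\subset\{1,\dots,m\}$, $1\in J$ and $2\in J'$. The other coordinates of $x$ are called *frozen*, and we fix them. Translate so that $o_0=0$. This changes cocycles by coboundaries and does not affect (6). Now $H$ preserves $L$, and $o_0,\dots,o_m\in L$.

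**4.2. The module of a cube.** Put
$$\Lambda=\mathbb Z_2[s_1,\dots,s_m]/(s_i^2-1),\qquad\epsilon_i=1-s_i.$$
Let $\mathcal R$ be the $\mathbb F_2$-algebra on $\epsilon_1,\dots,\epsilon_m$ in which $\epsilon_3,\dots,\epsilon_m$ are central and every monomial with a repeated letter vanishes (as in Milnor's theory of link homotopy). Thus $\epsilon_1\epsilon_2\neq\epsilon_2\epsilon_1$, and the commutative quotient of $\mathcal R$ is $\Lambda/2$. Set
$$\hat\Lambda=\Lambda\times_{\Lambda/2}\mathcal R,\qquad M=L\otimes\hat\Lambda[s_0]/(s_0^2-1),\qquad\tilde M=L\otimes\mathcal R.$$
With $\epsilon_0=1-s_0$, we write elements of $M$ as $c+e\epsilon_0$, where $c,e\in L\otimes\hat\Lambda$.

Let $\mathbf B$ be the form on $L\otimes\Lambda$ obtained by extending $b$ $\Lambda$-bilinearly and taking the coefficient of $\epsilon_1\cdots\epsilon_m$. This coefficient is $2^{-m}$ times the alternating sum of the values at $s_i=\pm1$. The form $\mathbf B$ is even, so $\mathbf Q(z)=\frac12\mathbf B(z,z)$ is integral.

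On $\tilde M$, define $\beta(yw,y'w')$ to be $b(y,y')$ times the coefficient of $\epsilon_1\epsilon_2\cdots\epsilon_m$ in $w^*w'$, where $*$ reverses monomials. Both forms are equivariant for $\rho$ and invariant under the $s_i$. Checking on monomials, we find that modulo 2
$$\beta(z,z')+\beta(z',z)=\mathbf B(z,z'),\qquad\beta(z,z)=\mathbf Q(z).\tag{8}$$
The ring $\mathcal R$ is introduced in order to obtain such a $\beta$.

A *cube* is a choice of pairs $p_i\ne p_i'$ for $0\le i\le m$ whose $2^{m+1}$ vertices lie in $\Omega$. Given a cube, let $\mathcal F$ act affinely on $M$. The $g_i$ and the frozen $\tau_p$ act by (3), and
$$\tau_{p_i}:z\mapsto o_i-s_i(z-o_i),\qquad\tau_{p_i'}:z\mapsto o_i+s_i(z-o_i).$$
All other $\tau_p$ act trivially. Call the translation part the *formal cocycle*. Specializing each $s_i$ to $1$ or $-1$ recovers the action (3) at the vertex containing $p_i$ or $p_i'$ respectively.

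On $\tilde M[\epsilon_0]$, both $\tau_{p_i}$ and $\tau_{p_i'}$ act by $z\mapsto z+\epsilon_i(z+o_i)$. So a word $w$ acts there by the affine matrix
$$\sum\epsilon_{i_1}\cdots\epsilon_{i_n}\,\kappa(w;\pi_1,\dots,\pi_n).\tag{9}$$
The sum runs over sequences of distinct indices and over primes $\pi_l\in\{p_{i_l},p_{i_l}'\}$. The coefficient $\kappa$ depends only on $w$, on the indexed sequence and on the frozen primes. The constant term is the action at any vertex modulo $2L$.

Divide the elements of $Y$ with the given frozen primes into boundedly many *cells*, by prescribing:

- the functions of Lemma 4(3);
- the coefficients $\kappa(w;\pi_1,\dots,\pi_n)$, for $w$ a word of $x$ and $\pi_l$ coordinates of $x$, except those that involve all of the coordinates $0,\dots,m$. Here $w_{p_i}$ counts as involving coordinate $i$.

Since $m>h$, each cell is an intersection of sets $Y_0,\dots,Y_m$, where $Y_i$ does not depend on coordinate $i$.

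*From now on, all vertices of the cube lie in one cell.* Equal coefficients in (9) then cancel in pairs, which gives:

(∗) *For $w=w_{p_i}$ or $w_{p_i'}$, a nonconstant monomial in (9) contains either $\epsilon_i$ or all the other $m$ letters. For every other word of a vertex, a nonconstant monomial contains all $m+1$ letters.*

Write $\square=(p_1,p_1';\dots;p_m,p_m')$.

**Lemma 7.** *The affine action on $\tilde M=\tilde M[\epsilon_0]/(\epsilon_0)$ factors through $\mathcal G$. Its cocycle $c_\square$ satisfies $c_\square\cup_\beta c_\square=d\zeta_\square$ for a cochain $\zeta_\square:\mathcal G\to\mathbb F_2$.*

*The action and $\zeta_\square$ cut out a Galois field of bounded degree, unramified outside $\Sigma_0$, the frozen primes and $\square$. There is a $\gamma\in\mathcal G$ that acts trivially on $\tilde M$, has $\zeta_\square(\gamma)=1$, and lies in the normal closure of $\tau_{p_i'}$ for each $i=1,\dots,m$.*

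*Proof.* We check the relators of Lemma 1. By (∗), the $r_i$ and the words at $\Sigma_0$ and at frozen primes act by their constant terms. So the $r_i$ and the frozen tame relators act trivially, since $2^jU\subset2L$. The elements $\tau_{p_0}$ and $\tau_{p_0'}$ act trivially. For $i\ge1$, the word $w_{p_i}$ acts by a constant map fixing $o_i$, plus terms containing $\epsilon_i$. It therefore commutes with $\tau_{p_i}$. The same holds for $p_i'$.

At $\Sigma_0$ and at frozen primes, $c_\square$ takes values in $L\otimes1$, where $\beta$ vanishes. At every other prime its class is unramified. So $c_\square\cup_\beta c_\square$ is a locally trivial Brauer class, hence a coboundary $d\zeta_\square$. Adding characters $\chi_p$ removes unwanted ramification. The field is the one cut out by the resulting homomorphism to $\mathrm{Heis}\rtimes\mathrm{Aut}(\tilde M,\beta)$. Here $\mathrm{Heis}$ is the central extension of $\tilde M$ by $\mathbb F_2$ with cocycle $\beta$.

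For each centre $o$ of $\{i\}$, some conjugate of $\tau_{p_i'}$ acts by $t_i(o):z\mapsto z+\epsilon_i(z+o)$. Direct calculation shows:

- $t_i(o)t_i(o')$ is translation by $\epsilon_i(o+o')$;
- $[t_i(o),t_{i'}(o')]$ is translation by $\epsilon_i\epsilon_{i'}(o+o')$, if $\{i,i'\}\neq\{1,2\}$;
- the commutator of $t_i(o)$ with translation by $z$ is translation by $\epsilon_iz$.

Enlarge $J,J'$ to a partition of $\{1,\dots,m\}$, and take $y,y'$ as in §4.1. These three rules produce elements that translate by $y\prod_J\epsilon_i$ and by $y'\prod_{J'}\epsilon_i$. They lie in the normal closure of $\tau_{p_i'}$ for each $i\in J$ and each $i\in J'$ respectively. By (8), their commutator $\gamma$ has $\zeta_\square(\gamma)=b(y,y')=1$. □

In particular, the linear action on $M$ factors through $\mathcal G$. We choose $\zeta_\square$ to depend only on the parameter, on $\square$, on the frozen primes, and on the chosen inertia generators at these primes.

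Let $M_n\subset M$ be spanned by the elements $yw$ and $yw\epsilon_0$, where $w$ is a monomial without repetition in $\epsilon_1,\dots,\epsilon_m$ and $y\in L\cap2^{n-\deg w}U$. These are $G$-submodules whose values at the vertices lie in $2^nU$. Since $2r-m-\nu=2$,
$$\beta\text{ vanishes on pairs of components }c,e\text{ of elements of }M_r.\tag{10}$$

**Lemma 8.** *There is a cocycle $c+e\epsilon_0:G\to M/2^k$ congruent to the formal cocycle modulo $M_r$. Outside $\Sigma_0$ and the primes of the vertices, it ramifies only at primes $\ell$ that act trivially on $M/2^k$ and are auxiliary for all vertices. Up to coboundaries of elements of $M_r$:*

*(a) at $v\in\Sigma_0$ or $v$ frozen, it is $z_v\otimes1$, where $z_v$ lies in $Z_v^{2D}$ or is a coboundary in $U$, respectively;*

*(b) at $p_i$ (resp. $p_i'$), $0\le i\le m$, it is $g\mapsto o_i-go_i$ plus an unramified cocycle with values in the kernel of the specialization $s_i=1$ (resp. $s_i=-1$).*

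*In particular, it specializes to a lift at every vertex.*

*Proof.* An element of $M$ lies in $M_{j-1}$ if its values at all vertices lie in $2^jU$ and its image in $\tilde M[\epsilon_0]$ contains only monomials of degree $\ge m$. Indeed, $2^n$ times a coefficient of degree $n$ is an alternating sum of values, and $m\ge j$.

At $v$ as in (a), the characters $\chi_x$ of all vertices agree, because the vertices have the same type. So by (∗), $G_v$ acts on $M$ through $L$. The definition of $S_j$ provides a cocycle $z_v$ congruent modulo $2^jU$ to the cocycle of every vertex. It has values in $L$. By (∗), $z_v\otimes1$ is congruent to the formal cocycle modulo $M_{j-1}$. For the same reason the formal cocycle sends the $r_i$ into $M_{j-1}$.

At $p_i$, the affine map $\tau_{p_i}$ fixes $o_i$. Let $z$ be the displacement of $o_i$ under $w_{p_i}$, and let $z_0$ be obtained from $z$ by setting $s_i=1$. Then $z_0\in M_{j-1}$, by the definition of $S_j$ and (∗). The element $z-z_0$ is fixed by inertia, so it is the Frobenius value of an unramified cocycle. This gives the local cocycle in (b). The argument at $p_i'$ is the same.

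By Lemma 1, the formal cocycle modulo $M_{j-1}$ therefore factors through $\mathcal G$. It remains to verify the hypothesis of Lemma 2 for $N=M_{r+2}$ and $N'=M_r$.

The group $\Gamma$ contains the central involutions $-1,s_3,\dots,s_m$, which act trivially on $\mu$. Let $f:\Gamma\to M_r^*$ be a cocycle, and put $f_*=f(-1)$, $f_i=f(s_i)$ and $\epsilon_*=2$. For $i,i'\in\{*,3,\dots,m\}$ and $g\in\Gamma$, the cocycle relation gives
$$\epsilon_if(g)=(1-g)f_i,\qquad\epsilon_if_{i'}=\epsilon_{i'}f_i,\qquad\epsilon_if_i=2f_i.\tag{11}$$

Write $M_n=\bigoplus_KM'_{n-|K|}\epsilon_K$, where $K\subset\{3,\dots,m\}$, $\epsilon_K=\prod_{i\in K}\epsilon_i$, and $M'_n$ involves only $\epsilon_0,\epsilon_1,\epsilon_2$. Since $2^{j-5}U\subset L$, for $n>r$ the module $M'_n$ equals $2M'_{n-1}$ and is torsion-free. Define $\phi\in M_{r+2}^*$ by
$$\phi(z\epsilon_K)=f_i(z\epsilon_{K\setminus i})\quad(i\in K),\qquad\phi(2z)=f_*(z)\quad(z\in M'_{r+1}).$$
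The last two identities in (11) show that $\phi$ is well defined and that $\phi(\epsilon_iz)=f_i(z)$ for all $z\in M_{r+1}$ and all $i$. The first then gives $f(g)=(1-g)\phi$ on $\sum_i\epsilon_iM_{r+1}=M_{r+2}$, as required. □

**4.3. A reciprocity law.**

**Proposition 9.** *For a cube inside one cell, the alternating sum over its vertices satisfies*
$$\sum\pm\Phi(x)\equiv2^{2r-1}\big(\zeta_\square(\sigma_{p_0})+\zeta_\square(\sigma_{p_0'})\big)\bmod2^{2r}.$$

*Proof.* Let $\psi:G\to\{0,1\}$ be defined by $(-1)^\psi=\chi_{p_0}\chi_{p_0'}$. Let $G$ act on $L\otimes\hat\Lambda$ through $s_0=1$. Take $c,e$ from Lemma 8. Then $c$ is a cocycle, and
$$e(gg')-e(g)=(-1)^{\psi(g)}ge(g')-\psi(g)gc(g')=:E(g,g').$$

In $\tilde M$, put $c_1=c-c_\square$. By Lemma 8 and (10), $\beta$ vanishes on pairs of $G$-translates of values of $c_1$. With cup products taken for $\beta$, put
$$\eta=e\cup c_1+c_1\cup e+(\psi c_1)\cup c_\square+\psi\cup\zeta_\square.$$
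Modulo 2 we have $de=\psi\cup c$ and $d(\psi c_1)=\psi\cup c_1+c_1\cup\psi$. Hence $d\eta=\psi\cup c\cup c$.

Define cochains
$$\omega(g,g')=\mathbf B(c(g),E(g,g'))-\psi(g)\mathbf Q(gc(g')),$$
$$\upsilon(g,g')=\beta(e(g),E(g,g'))+\psi(g)\beta(e(g'),c(g'))+\eta(g,g').$$
We claim that $\Theta=\omega+2\upsilon$ is a 2-cocycle with values in $\mu_4$.

Evaluate at $(g,g',g'')$, and put
$$\alpha=\psi(g),\quad\alpha'=\psi(g'),\quad y=gc(g'),\quad z=gg'c(g''),\quad v=ge(g'),\quad w=gE(g',g'').$$
Expanding gives
$$d\omega=2\alpha\big(\mathbf B(y,w)-\alpha'\mathbf Q(z)\big).$$
The coboundaries of the three terms of $\upsilon$ are, in order,
$$\alpha\big(\beta(v,z)+\beta(y,w)+\beta(y,z)\big),\qquad\alpha\big(\beta(v,z)+\beta(w,y)+\alpha'\beta(z,z)\big),\qquad\alpha\beta(y,z).$$
By (8), their sum is $\alpha(\mathbf B(y,w)+\alpha'\mathbf Q(z))$. This proves the claim.

The calculation is valid on the whole group of tuples $(g,c+e\epsilon_0,c_\square,\zeta_\square)$ for which $c-c_\square$ comes from $M_r$. So $\Theta$ is pulled back from a cocycle of that group. Changing $c+e\epsilon_0$ by the coboundary of an element of $M_r$ is an inner automorphism of it. We may therefore compute local invariants with the cocycles (a) and (b) of Lemma 8.

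- *At $\Sigma_0$ and at frozen primes*, $e=0$ and $\psi=0$. So $\Theta=0$.

- *At $p_i$ and $p_i'$ with $i\ge1$*, we have $\psi=0$, because two vertices differing only in coordinate 0 have the same type. Thus $\Theta$ is a sum of cup products of unramified classes, and it is trivial.

- *At $p_0$* we have $c=0$, and *at $p_0'$* we have $c=-2e$. In both cases $e$ is an unramified cocycle for the action on $M$. Modulo 4, $\omega$ is $0$ or $2\mathbf B(e(g),ge(g'))$, which is unramified. Also $c_\square=c_1$, so $\zeta_\square$ restricts to an unramified character, and $(\psi c_1)\cup c_\square=0$. Hence $\Theta$ is $2\psi\cup\zeta_\square$ plus an unramified cocycle. The two invariants are $2\zeta_\square(\sigma_{p_0})$ and $2\zeta_\square(\sigma_{p_0'})$.

- *At a prime $\ell$ of Lemma 8*, write values at $\sigma_\ell,\tau_\ell$ as subscripts. By (4) and (8) the invariant is
$$\mathbf B(c_\sigma,e_\tau)-\mathbf B(c_\tau,e_\sigma)+2\big(\mathbf B(e_\sigma,e_\tau)+\mathbf B(e_\sigma,c_{1,\tau})+\mathbf B(e_\tau,c_{1,\sigma})\big).$$
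The last term vanishes by (10), and $c_{1,\tau}=c_\tau$ in $\tilde M$. With $c'=c+2e$, the invariant is therefore
$$\tfrac12\big(\mathbf B(c'_\sigma,c'_\tau)-\mathbf B(c_\sigma,c_\tau)\big).$$

At all other primes $\Theta$ is unramified. Now $c$ and $c'$ specialize to lifts at the vertices containing $p_0$ and $p_0'$ respectively. By (6), the invariants at the primes $\ell$ add up to
$$2^{-m-\nu}\sum\pm\Phi(x)=2^{2-2r}\sum\pm\Phi(x)\bmod4.$$
The sum of all invariants is zero, which gives the proposition. □

**4.4. Proof of Proposition 6.** It suffices to treat one cell for each choice of frozen primes, and then to average over these choices. Let $f$ be the indicator function of the cell times $\exp(2\pi i\Phi/2^{2r})$. Write $q$ for coordinate 0.

For each $q$, apply (2) in the coordinates $1,\dots,m$. We must then bound the mean, over $q$ and $\square$, of the product of the values $\mathcal C^{|\omega|}f$ on $\square\times\{q\}$. Those $\square$ with a repeated prime, or with $\square\times\{q\}$ in the cell for at most one $q$, contribute $o(1)$. For the others, Proposition 9 shows that the product equals
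$$\lambda(\square)\,(-1)^{\zeta_\square(\sigma_q)}\prod_{i=1}^mf_i(\square,q).$$
Here $|\lambda|\le1$. The factor $f_i$ comes from $Y_i$ and does not depend on the pair $(p_i,p_i')$.

Apply (2) again, with these $m$ pairs as variables, and average over $q$. It remains to show that
$$\mathbb E_q\,\varphi(\sigma_q)=o(1),\qquad\varphi=\prod_\omega(-1)^{\zeta_{\square^\omega}},\tag{12}$$
outside a proportion $o(1)$ of the choices of frozen primes and of $\square^0,\square^1$. We need only consider choices in which all primes are distinct and all $\zeta_{\square^\omega}$ are defined.

Let $F$ be the compositum of the $2^m$ fields of Lemma 7, and take $\gamma$ for $\square^0$. Every other $\square^\omega$ omits one of the primes $p_i'$ of $\square^0$, so $\gamma$ is trivial on its field. Hence $\gamma$ is central in $\mathrm{Gal}(F/\mathbb Q)$, and $\varphi(\sigma\gamma)=-\varphi(\sigma)$.

The average of $\varphi$ over conjugacy classes is therefore a bounded combination of irreducible characters $\chi$ in which $\gamma$ acts by $-1$. Each such $\chi$ is faithful on a subfield $F_\chi$ ramified at $p_1'$. The largest prime $p$ ramified in $F_\chi$ is thus one of our chosen primes, and $|\mathrm{disc}\,F_\chi|\le p^{O(1)}$.

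Take $\delta$ small in Proposition 3. Then only $O(Z^{1/2})$ primes $p\le Z$ arise in this way from exceptional fields. Discard the choices containing such a prime. For the rest, Proposition 3 gives (12) for the class average of $\varphi$.

Finally, choose the decomposition groups $G_p$ independently and at random among their conjugates. The function $\varphi$ depends only on the choices at boundedly many primes. For the other $q$, the elements $\sigma_q$ are independent and uniformly distributed in their conjugacy classes. So (12) holds with probability $1-o(1)$. There are only boundedly many possibilities for $D$, $j$ and the $a_i,b_i$. Hence one choice of decomposition groups serves for all of them, and for all sets $P_i$. □

## 5. The Main Result

**Theorem 10.** *Let $A/\mathbb Q$ be an abelian variety with $\mathrm{End}_{\mathbb Q}A=\mathbb Z$, for instance an elliptic curve, and let $\varepsilon>0$. There is a constant $C=C(A,\varepsilon)$ with the following property.*

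*Let $t\ge1$, and let $P$ be a set of primes of positive lower relative density. Order the products $n$ of $t$ distinct primes of $P$ by size. Then those $n$ for which the quadratic twist of $A$ by $n$ has $2^\infty$-Selmer corank $\ge2$ have upper relative density at most $C\,2^{-(1-\varepsilon)t}$.*

*Proof.* We first show that, for arbitrary sets of primes $P_i$ and $\Omega'=\Omega\cap\prod P_i$,
$$\#\{x\in\Omega':A^x\text{ has corank}\ge2\}\le C\,2^{-(1-8\varepsilon)t}|\Omega'|+o(|\Omega|).\tag{13}$$
We may assume that $\varepsilon<\frac1{10}$ and that $t$ is large in terms of $A$ and $\varepsilon$. Put
$$N=\lceil\varepsilon t\rceil,\qquad c=c_0+10,\qquad D=1+\lceil(16gc+4)/\varepsilon\rceil.$$
The module $\mathcal P$ has rank $s\le4gt$. Below, all proportions are understood up to $o(|\Omega|)$ elements.

Fix a type of level $h$, and let $S'\subset S_j$ have at most $D$ generators. Every character of the group of pairings $S'\times S_j\to\mathbb Z/2^{2r}$ is given by a sum of $D$ pure tensors. So Proposition 6 and Fourier inversion give:

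(†) *The distribution of $[\,,]_x$ on $S'\times S_j$ is invariant under adding $2^uR$, for every alternating form $R$ on $\mathcal P$.*

Only $R$ modulo $2^n$ matters, where $n=2r-u=2j-h-c$.

*First step: few classes survive.* Take $j=h=N$, so that $n=N-c$, and fix a type. Suppose that the image of $S_{2N}(x)$ modulo 2 has dimension $\ge D$. By Lemma 5, $S_N$ then contains a free direct summand $S'$ of $\mathcal P/2^N$, of rank $D$, with $[S',S_N]_x=0$.

There are at most $4|S_N|^D2^{-ND^2}$ possible $S'$. Let $\bar S$ be the image of $S_N$ modulo $2^n$, so that $|S_N|\le2^{cs}|\bar S|$. The forms $2^uR$ have exactly
$$2^{nD(D-1)/2}\big(|\bar S|\,2^{-nD}\big)^D$$
different restrictions to $S'\times S_N$. By (†), the proportion of such $x$ is at most
$$4\cdot2^{csD-nD(D-1)/2}\le4\cdot2^{-t}.$$
We discard these $x$.

*Second step: the remaining classes die.* Let $h\ge6N$ be a multiple of $2N$ with $h+2N\le t-(4gD+1)^2$. Put $j=h/2+N$, so that $j\le h-2N$ and $n=2N-c$. Fix a type of level $h$ that has not been discarded.

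The linear map of Lemma 4(1) has fewer than $D$ elementary divisors divisible by $2^{2N}$, where its kernel contributes divisors 0. So the image $S'$ of $S_h$ in $S_j$ has fewer than $D$ generators. If $x$ survives level $2j=h+2N$, then the kernel of $[\,,]_x$ on $S'\times S'$ contains elements $a,b$ that are independent modulo 2.

For linear forms $w,w'$ on $\mathcal P$, let $\mathcal B_{w,w'}$ be the set of pairings on $S'$ whose two-sided kernel contains $a,b$ with $(w\wedge w')(a,b)$ odd. Suppose that two members differ by $2^u\lambda\,w\wedge w'$. Evaluate this difference on an element of the first kernel and an element of the second. The map $(w,w')$ is surjective on both kernels, so $\lambda\equiv0\bmod2^n$.

By (†), $\mathcal B_{w,w'}$ therefore has proportion at most $2^{-n}$. For random $w,w'$ and fixed independent $a,b$, the value $(w\wedge w')(a,b)$ is odd with probability $3/8$. So at most a proportion $3\cdot2^{c-2N}$ of each type survives level $h+2N$.

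Survival at level $h$ depends only on the type of level $h$, so these bounds multiply. There are at most $1/\varepsilon$ steps, and they cover at least $t-8N-(4gD+1)^2$ levels. With Lemma 4(2), this proves (13).

*Passage to integers.* Twisting by $n$ is twisting by $\chi_x$, possibly followed by the twist by $-1$. So we apply (13) to $A$ and to its twist by $-1$.

Put $W=X(\log\log X)^{t-1}/\log X$. The number of products $n\le X$ of $t$ distinct primes of $P$ is $\asymp W$. Those with a prime factor below $\exp((\log\log X)^2)$ number $o(W)$.

Cover the remaining ordered tuples by disjoint boxes $\prod(X_i/(1+\eta),X_i]$. Apply (13) to each box, with $P_i$ the part of $P$ in the $i$-th interval. For fixed $\eta$, the error terms add up to $o(W)$. The boxes contain only products $\le(1+\eta)^tX$. By Landau's asymptotic for integers with $t$ prime factors, the excess is $O_t(\eta W)$ for large $X$. Let $X\to\infty$ and then $\eta\to0$, and replace $\varepsilon$ by $\varepsilon/8$. □

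For an elliptic curve over $\mathbb Q$, the corank is even exactly when the root number is $+1$ (Monsky [11]). This is the case for $E_n$ with $n\equiv1,2,3\bmod8$.

**Corollary 11.** *Let $t$ be even and $i\in\{1,3,5,7\}$, or let $t$ be arbitrary and $i\in\{1,3\}$. Among the products $n$ of $t$ distinct primes $\equiv i\bmod8$, the non-congruent numbers with finite $\text{Ш}(E_n/\mathbb Q)[2^\infty]$ have lower density*
$$d_i(t)\ge1-C_\varepsilon2^{-(1-\varepsilon)t}.$$

By the converse theorem of Burungale and Tian [1], these $n$ also satisfy $L(E_n,1)\ne0$. If one uses the general 2-converse announced in [13], then for every elliptic curve the non-exceptional twists in Theorem 10 have analytic rank equal to their rank, and finite Ш. The proof above uses neither result.

**Some Examples.** The constant $C$ does not depend on $P$, and $P$ need not be defined by congruences.

1. Take for $P$ the primes $p\equiv1\bmod8$ with $(-4/p)_8=+1$, for which the octic symbols in the criteria of [9] are all trivial. More generally, take the primes that split completely in any given number field containing $\zeta_8$. The non-congruent numbers among products of $t$ such primes still have lower density at least $1-C_\varepsilon2^{-(1-\varepsilon)t}$.

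2. For every elliptic curve $E/\mathbb Q$ there is a $t_0$ with the following property. Every set of primes of positive lower density, such as the primes with leading digit 1, contains $t_0$ primes whose product gives a twist of $E$ of rank at most 1.
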